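\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ce}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\title[Normality for the metricity equation]{Normal and non-normal solutions of the metricity equation}
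\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-degenerate solution of the projective metricity equation is
known to be normal exactly when the metric it defines is Einstein. We
extend this characterisation to solutions of any rank, and determine
how far normality can fail. On a connected projective manifold of
dimension $n\geq3$, all solutions are normal as soon as there are more
than $\binom{n-1}{2}+1$ independent ones. The normal solutions always
have codimension at most $\max\{2,\lfloor (n-1)^2/4\rfloor\}$, and at
most $\max\{2,\lfloor n/2\rfloor\}$ if the structure comes from a
metric. Each bound is attained in every dimension. It follows that a
non-flat structure has at most $\binom n2$ independent solutions,
which proves a conjecture of Contatto.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a connected orientable manifold of dimension $n\geq2$,
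carrying a projective structure. We represent this by the class $p$ of
those torsion-free connections which have the given unparametrised
geodesics and preserve a volume form. Write $\ce(w)$ for the bundle of
projective densities of weight $w$, so that
$\ce(n+1)\cong\Lambda^nTM$. A section $\si^{bc}$ of
$S^2TM\otimes\ce(-2)$ solves the \emph{metricity equation} if
\begin{equation}\label{metr}
\nabla_a\si^{bc}+\delta_a^b\mu^c+\delta_a^c\mu^b=0
\end{equation}
for some, necessarily unique, $\mu^b$. This condition does not depend
on $\nabla\in p$. By work of Mike\v s and Sinjukov, the non-degenerate
solutions $\si$ correspond to the pseudo-Riemannian metrics $g^\si$
whose Levi-Civita connection lies in $p$; see \cite{EM,Mikes}.

We denote the vector space of all solutions by $\cS$. Since
\eqref{metr} is a first BGG equation, $\cS$ has a distinguished
subspace $\cN$ of \emph{normal} solutions, namely those arising from
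parallel tractors. \v Cap, Gover and Macbeth identified its
non-degenerate elements.

\begin{theorem}\cite[Theorem 3.3]{CGM}\label{CGMthm}
For non-degenerate $\si\in\cS$, one has $\si\in\cN$ precisely when
$g^\si$ is Einstein (of constant curvature, if $n=2$).
\end{theorem}

This leaves two questions. The first is what normality means for a
degenerate solution; there are projective structures with many
solutions, all of them degenerate \cite{Contatto,DE}. The second,
raised for general BGG equations in the introduction of \cite{CGM}, is
how restrictive normality is. In the present setting this asks how
much smaller than $\cS$ the space $\cN$ can be.

Our aim is to answer both, with no assumption on rank, signature or
analyticity. Theorem \ref{mt} removes non-degeneracy from Theorem
\ref{CGMthm}: on a dense open set any solution is locally parallel for
a connection in $p$, and it is normal exactly when
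$R_{ac}\si^{bc}=\lambda\delta_a^b$ there, with $\lambda$ parallel. The
main result is Theorem \ref{count}, which shows that for $n\geq3$
$$
\dim\cS>\binom{n-1}{2}+1\ \Longrightarrow\ \cS=\cN,
\qquad
\dim\cS/\cN\leq\max\Big\{2,\Big\lfloor\frac{(n-1)^2}{4}\Big\rfloor\Big\}.
$$
For the projective class of a metric, Theorem \ref{metric} lowers the
second bound to $\max\{2,\lfloor n/2\rfloor\}$. All three bounds are
optimal for every $n\geq3$. As a consequence we obtain, in Corollary
\ref{gap}, the bound $\binom n2$ conjectured by Contatto
\cite{Contatto} for structures with only degenerate solutions.
Eastwood \cite{Eastwood} had proved this for $n=3$. Earlier work is
discussed further in Section \ref{rel}.

The counting does not use a metric, or any classification of linear
spaces of singular matrices. It rests on a rank invariant of subspaces
of $\cS$ which is transported along geodesics. We begin with the
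formulae that this needs.

\section{Tractor calculus and the curvature identity}

We use the conventions of \cite{BEG,CGM}. For $\nabla\in p$ the
curvature decomposes as
$$
R_{ab}{}^c{}_d=W_{ab}{}^c{}_d+\delta_a^cP_{bd}-\delta_b^cP_{ad},
$$
where $(n-1)P_{ab}=R_{ab}=R_{ca}{}^c{}_b$ is symmetric. The Weyl tensor
$W$ is totally trace-free and satisfies the first Bianchi identity.
For $n\geq3$ the structure is called \emph{flat} if $W=0$; this is
equivalent to flatness of the tractor connection.

The choice of $\nabla$ splits the tractor bundle $\cT$ as
$TM(-1)\oplus\ce(-1)$. The second summand is the canonical line in
$\cT$, and the tractor connection is
$$
\nabla_a(\nu^b,\rho)=(\nabla_a\nu^b+\rho\delta_a^b,\
\nabla_a\rho-P_{ab}\nu^b).
$$
The first slot of its curvature, applied to $(\nu,\rho)$, is
$W_{ab}{}^c{}_d\nu^d$. For $\si\in\cS$ the BGG splitting operator gives
the section $L(\si)=(\si^{bc},\mu^b,\rho)$ of $S^2\cT$, where
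$n\rho=P_{ab}\si^{ab}-\nabla_a\mu^a$. Its derivative is
\begin{equation}\label{dL}
\begin{aligned}
\nabla_aL(\si)&=(0,\ \Phi_a{}^b,\ \nabla_a\rho-2P_{ab}\mu^b),\\
\Phi_a{}^b&:=\nabla_a\mu^b+\rho\delta_a^b-P_{ac}\si^{bc},
\end{aligned}
\end{equation}
and $\Phi$ is trace-free. The solution is \emph{normal} if
$\nabla L(\si)=0$. Every parallel section of $S^2\cT$ is of the form
$L(\si)$ with $\si\in\cN$ \cite[Section 3]{CGM}.

From now on densities are trivialised by a $\nabla$-parallel section.
We regard $\si$ as a map $T^*M\to TM$ and put
$\si(\al,\be)=\al(\si\be)$. We regard $\Phi$, $R(u,v)$ and $W(u,v)$ as
endomorphisms of $TM$. Differentiating \eqref{metr} and skewing gives,
as in \cite{EM},
\begin{equation}\label{curv}
W_{ab}{}^c{}_e\si^{ed}+W_{ab}{}^d{}_e\si^{ce}
=\delta_a^c\Phi_b{}^d+\delta_a^d\Phi_b{}^c
-\delta_b^c\Phi_a{}^d-\delta_b^d\Phi_a{}^c .
\end{equation}
Taking a trace, and contracting with $u^av^b\al_c\al_d$, we obtain
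respectively
\begin{align}
n\Phi_a{}^b&=-W_{ac}{}^b{}_d\si^{cd},\label{Phi}\\
\al(W(u,v)\si\al)&=\al(u)\al(\Phi v)-\al(v)\al(\Phi u).\label{diag}
\end{align}

\begin{lemma}\label{Glem}
Let $0\neq\al\in T_x^*M$ and $u,v\in\ker\al$, and put
$G=\al\circ W(u,v)\in T_x^*M$. Then $G(\si\al)=0$ for all
$\si\in\cS$. If $\si\al=0$, then $\si G=0$.
\end{lemma}
\begin{proof}
The first claim is immediate from \eqref{diag}. If $\si\al=0$, then
\eqref{diag} gives $\al\wedge(\al\circ\Phi)=0$, so
$\al(\Phi u)=\al(\Phi v)=0$. Contracting \eqref{curv} with
$u^av^b\al_c\be_d$ now gives $G(\si\be)=0$ for every $\be$.
\end{proof}

We also need a standard piece of linear algebra.

\begin{lemma}\label{span}
Let $V$ have dimension $n\geq2$, and let $K:\Lambda^2V\to V$ satisfy
$\al\wedge(\al\circ K)=0$ for all $\al\in V^*$. Then
$$
K(u,v)=b(u)v-b(v)u,\qquad\text{where }(n-1)b(u)=\tr K(u,\cdot).
$$
In particular, if $K=W(\cdot,\cdot)z$ has this property, then $K=0$.
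\end{lemma}
\begin{proof}
The hypothesis says that $K(u,v)$ lies in the span of $u$ and $v$. So,
for $u\neq0$, every non-zero vector of $V/\R u$ is an eigenvector of
the map induced by $K(u,\cdot)$. This map is therefore the scalar
$b(u)$. Hence $K(u,v)-b(u)v+b(v)u$ lies in $\R u\cap\R v$, which is
zero for independent $u,v$. The last claim holds because $W$ is
trace-free.
\end{proof}

\section{Normal solutions of arbitrary rank}

For $\si\in\cS$, let $M_\si$ be the dense open set on which the rank
of $\si$ is locally constant. Call a locally defined $\nabla\in p$
\emph{adapted} to $\si$ if $\nabla\si=0$. For non-degenerate $\si$ this
means that $\nabla$ is the Levi-Civita connection of $g^\si$.

\begin{lemma}\label{adapted}
An adapted connection exists near every point of $M_\si$.
\end{lemma}
\begin{proof}
Work where $D=\im\si$ has constant rank $k$, and start with any
$\nabla\in p$. If $\zeta$ is a section of $\ker\si$, differentiating
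$\si(\zeta,\zeta)=0$ gives $\zeta(\mu)\zeta=0$. So $\mu$ is a section
of $D$, and $\mu=\si\Upsilon$ for a smooth one-form $\Upsilon$. For
the connection
$\widehat\nabla_uv=\nabla_uv+\Upsilon(u)v+\Upsilon(v)u$ we have
$$
\widehat\nabla_a\si^{bc}=\nabla_a\si^{bc}
+\delta_a^b\Upsilon_d\si^{dc}+\delta_a^c\Upsilon_d\si^{bd}=0 .
$$
Thus $D$ is $\widehat\nabla$-parallel, and so integrable.

It remains to make $\Upsilon$ exact. The curvature of $\widehat\nabla$
on $\ce(w)$ is $w\,d\Upsilon$, so $\tr\widehat R=(n+1)d\Upsilon$. As
$\si$ is a parallel non-degenerate section of $S^2D(-2)$, the trace of
$\widehat R$ on $D$ is $k\,d\Upsilon$. For $u,v\in D$ the Bianchi
identity shows that $\widehat R(u,v)$ maps $TM$ into $D$, so these two
traces agree on $(u,v)$. Hence $d\Upsilon$ vanishes on $\Lambda^2D$.
By the Poincar\'e lemma along the leaves, locally $\Upsilon|_D=df|_D$
for a function $f$. Then $\mu=\si\,df$, and replacing $\Upsilon$ by
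$df$ gives an adapted connection in $p$.
\end{proof}

\begin{theorem}\label{mt}
Let $n\geq2$ and let $\si$ be any solution of \eqref{metr}. Then $\si$
is normal if and only if, near each point of $M_\si$, some
(equivalently every) adapted connection satisfies
\begin{equation}\label{einstein}
R_{ac}\si^{bc}=\lambda\delta_a^b,\qquad\nabla_a\lambda=0 .
\end{equation}
Where $\si$ is degenerate, \eqref{einstein} says that
$R_{ac}\si^{bc}=0$. For $n\geq3$, normality is also equivalent to
$W_{ac}{}^b{}_d\si^{cd}=0$.
\end{theorem}
\begin{proof}
By continuity, $\si$ is normal if and only if $\nabla L(\si)=0$ on
$M_\si$. For an adapted connection $\mu=0$ and
$n\rho=P_{ab}\si^{ab}$, so \eqref{dL} reads
$$
\nabla_aL(\si)=(0,\ \rho\delta_a^b-P_{ac}\si^{bc},\ \nabla_a\rho).
$$
This vanishes exactly when \eqref{einstein} holds, and then
$\lambda=(n-1)\rho$.

Suppose only that the middle slot $\Phi$ vanishes. Where $\si$ is
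degenerate, $P_{ac}\si^{bc}=\rho\delta_a^b$ forces $\rho=0$. Where
$\si$ is non-degenerate and $n\geq3$, the metric $g^\si$ is Einstein,
so $\nabla\rho=0$ by Schur's lemma. In both cases the last slot
vanishes too. In view of \eqref{Phi}, this proves the remaining
claims.
\end{proof}

\begin{remark}\label{leaves}
An adapted connection restricts, on each leaf of $D=\im\si$, to the
Levi-Civita connection of the metric inverse to $\si$. Since $D$ is
parallel, its Ricci tensor restricts to that of the leaf. So the
leaves of a degenerate normal solution are Ricci-flat. The converse
fails, because \eqref{einstein} also involves the mixed components of
the Ricci tensor; see Example \ref{quad}.
\end{remark}

The counting below is naturally phrased in terms of a smaller class of
solutions.

\begin{definition}
Let $n\geq3$. A solution $\si$ is \emph{elementary at} $x$ if
$W(u,v)\si=0$ for all $u,v\in T_xM$. We write $\cN_0$ for the space of
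solutions which are elementary at every point.
\end{definition}

By Theorem \ref{mt}, $\cN_0\subset\cN$. The next result shows that,
locally, $\cN_0$ is spanned by squares of parallel tractors.

\begin{proposition}\label{elem}
Let $M$ be simply connected with $n\geq3$, and let $\cP$ be the space
of parallel sections of $\cT$. Then $L(\cN_0)=S^2\cP$. If $p$ is not
flat, then $\dim\cP\leq n-1$.
\end{proposition}
\begin{proof}
Let $\si\in\cN_0$. As $L(\si)$ is parallel, its image is a parallel
subbundle of $\cT$. We claim that this subbundle is flat, and it
suffices to check this on $M_\si$. Where $\si$ is non-degenerate,
$W=0$ and so $\cT$ is flat. Elsewhere an adapted connection gives
$L(\si)=(\si,0,0)$ and $P(\cdot,z)=0$ for $z\in\im\si$. On the image
$\im\si\oplus0$ the tractor connection is then $\nabla$, with
curvature $R(u,v)z=W(u,v)z=0$. This proves the claim, and so
$L(\si)\in S^2\cP$. Conversely, $W(u,v)\nu=0$ for all
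$(\nu,\rho)\in\cP$, so elements of $S^2\cP$ give elementary solutions.

A parallel subbundle of $\cT$ which contains the canonical line over
an open set is all of $\cT$, by the formula for the connection. Hence
if $\dim\cP\geq n$, the first slots of the elements of $\cP$ span $TM$
over a dense set, and $W=0$.
\end{proof}

\section{Counting solutions}

In this section $n\geq3$. A statement holds for \emph{generic}
$\al\in T_x^*M$ if it holds outside a proper algebraic subset.

\subsection{Transport along geodesics}
For $\al\in T_x^*M$ define
$$
e_\al:\cS\to T_xM\oplus\R,\quad e_\al(\si)=(\si\al,\al(\mu)),
\qquad\cS_\al:=\ker e_\al .
$$
This is the contraction of $L(\si)$ with the cotractor determined by
$\al$, so $\cS_\al$ is projectively invariant. For a subspace
$\cA\subset\cS$ we write $\cA\al=\{\si\al:\si\in\cA\}\subset T_xM$,
and define the \emph{rank} of $\cA$ by
$$
r(\cA):=\max_{\al\in T^*M}\dim e_\al(\cA).
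$$
Note that $r(\cA)=0$ only if $\cA=0$.

\begin{lemma}\label{transport}
Let $\gamma$ be a geodesic of $\nabla$, and let $\al(t)$ be a parallel
covector along $\gamma$ with $\al(\dot\gamma)=0$. Then $\cS_{\al(t)}$
is independent of $t$.
\end{lemma}
\begin{proof}
We may assume $\al\neq0$. Choose $w$ along $\gamma$ with $\al(w)=1$.
By \eqref{metr}, \eqref{dL} and \eqref{diag},
\begin{equation}\label{ode}
\begin{aligned}
\nabla_{\dot\gamma}(\si\al)&=-\al(\mu)\dot\gamma,\\
\tfrac{d}{dt}\al(\mu)&=\al(W(w,\dot\gamma)\si\al)+P(\dot\gamma,\si\al).
\end{aligned}
\end{equation}
This is a homogeneous linear ODE for $e_{\al(t)}(\si)$.
\end{proof}

We combine this with the following observation.
\begin{itemize}
\item[$(*)$] Let $C\subset M$ have non-empty interior. Suppose that
  $z\in C$ whenever $\exp_z$ maps a non-empty open subset of $T_zM$
  into $C$. Then $C=M$.
\end{itemize}
Indeed, a convex neighbourhood which meets the interior of $C$ is
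contained in $C$. So that interior is closed.

\begin{lemma}\label{cont}
Let $\cA\subset\cS$ be a subspace.
\begin{enumerate}
\item The set of $\al$ with $\dim e_\al(\cA)=r(\cA)$ is open and dense
  in $T^*M$.
\item Put $K_x(\cA)=\{\al\in T_x^*M:\cA\subset\cS_\al\}$, a linear
  subspace. If $\dim K_x(\cA)\geq2$ for all $x$ in a non-empty open
  set, then this holds for all $x\in M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Openness is clear. For density, suppose that
$\dim e_\al(\cA)\leq k$ on a non-empty open subset of $T^*M$. Let $C$
be the set of $z$ such that this bound holds on all of $T_z^*M$. As
$e_\al$ is linear in $\al$, we have $z\in C$ as soon as the bound
holds on a non-empty open subset of $T_z^*M$. So $C$ has non-empty
interior. Suppose $\exp_z$ maps a non-empty open set $O$ into $C$. By
Lemma \ref{transport} the bound holds for each $\al\in T_z^*M$ which
annihilates some non-zero $v\in O$, and these $\al$ contain an open
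set. Thus $(*)$ applies, and $r(\cA)\leq k$.

(2) Let $C=\{z:\dim K_z(\cA)\geq2\}$, and suppose $\exp_z(O)\subset C$.
For $0\neq v\in O$, some non-zero element of $K_{\exp_zv}(\cA)$
annihilates the velocity of the geodesic. Transporting it back gives
$0\neq\al\in K_z(\cA)$ with $\al(v)=0$. Since $O$ lies in no
hyperplane, $\dim K_z(\cA)\geq2$. Now apply $(*)$.
\end{proof}

\subsection{Lowering the rank}
Let $\si_0\in\cS$. Call $\al\in T_x^*M$ \emph{good} for $\si_0$ if
$\si_0(\al,\al)\neq0$ and there are $u,v\in\ker\al$ such that
$G=\al\circ W(u,v)$ satisfies $\si_0G\neq0$. This is an open condition
on $\al\in T^*M$.

\begin{lemma}\label{good}
If $\si_0$ is not elementary at $x$, then a generic $\al\in T_x^*M$ is
good for $\si_0$. If $\al$ is good, then for every subspace
$\cA\subset\cS$
$$
\dim e_\al(\cA)=\dim\cA\al\leq n-1 .
$$
In particular, $r(\cS)\leq n-1$ unless $\cS=\cN_0$.
\end{lemma}
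\begin{proof}
Choose $z\in\im\si_0$ with $W(\cdot,\cdot)z\neq0$. By Lemma
\ref{span}, $\al\wedge\al(W(\cdot,\cdot)z)\neq0$ for generic $\al$.
This means that $G(z)\neq0$ for some $u,v\in\ker\al$, and proves the
first claim.

Let $\al$ be good. By Lemma \ref{Glem}, $\cS\al\subset\ker G$, which
gives the inequality. Since $G\neq0$ and
$G(\si_0\al)=0\neq\al(\si_0\al)$, the covectors $\al$ and $G$ are
independent. Choose $w\in\ker\al$ with $G(w)\neq0$, and extend
$\al,u,v$ by parallel transport along the geodesic with initial
velocity $w$. For any $\si\in\cS$ the function $\al(W(u,v)\si\al)$
vanishes along this geodesic. If $\si\al=0$ at $x$, then by
\eqref{ode} its derivative at $x$ is $-\al(\mu)G(w)$, so $\al(\mu)=0$.
This gives the equality. The last claim follows from Lemma
\ref{cont}(1).
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{drop}
Let $\cA\subset\cS$ have rank $r\geq1$. Then $\cA$ has a subspace
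$\cA'$ of codimension $r$ with $r(\cA')\leq r-1$. If $r\geq2$ and
$\cA\not\subset\cN_0$, then $\cA'$ can be chosen with
$r(\cA')\leq r-2$.
\end{lemma}
\begin{proof}
Put $j=1$ for the first claim and $j=2$ for the second. We first find
independent covectors $\al_0,\be_0$ at a point $x$ such that
$\dim e_{\al_0}(\cA)=r$ and
\begin{equation}\label{local}
\dim e_\be(\cA\cap\cS_\al)\leq r-j
\end{equation}
for all pairs $(\al,\be)$, based at a common point, which are close to
$(\al_0,\be_0)$. Consider the linear functionals
$$
f_1(\si)=\al(\si\be),\qquad f_2(\si)=\al(W(u,v)\si\be),
\quad\text{where }u,v\in\ker\al .
$$
Both factor through $e_\be$, and both vanish on $\cS_\al$ by Lemma
\ref{Glem}. So \eqref{local} holds if $f_1,\dots,f_j$ are independent
on $\cA$ for some $u,v$. This is an open condition, so we need only
arrange it at $(\al_0,\be_0)$.

For $j=1$, use Lemma \ref{cont}(1) to choose $\al_0$ with
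$\dim e_{\al_0}(\cA)=r$ and $\cA\al_0\neq0$, and take $\be_0$ generic.

For $j=2$, take $\si_0\in\cA\setminus\cN_0$. Choose $\al_0$ good for
$\si_0$ with $\dim e_{\al_0}(\cA)=r$, and let $u,v,G$ be as in the
definition of good. Then $\dim\cA\al_0=r\geq2$ by Lemma \ref{good}.
The vectors $\si_0\al_0$ and $\si_0G$ are independent: both are
non-zero, and $\al_0$ annihilates only the second. So we can choose
$\be_0$ with
$$
\be_0(\si_0\al_0)=0,\qquad\be_0(\si_0G)\neq0,\qquad
\be_0|_{\cA\al_0}\neq0 .
$$
Then $\be_0\notin\R\al_0$. Moreover $f_1\neq0$ on $\cA$ and
$f_1(\si_0)=0\neq f_2(\si_0)$, so $f_1$ and $f_2$ are independent.

Now put $\cA'=\cA\cap\cS_{\al_0}$, which has codimension $r$. The
hypersurface germs $\exp_x(\ker\al_0)$ and $\exp_x(\ker\be_0)$ meet
transversally at $x$. By the implicit function theorem, for every
$\be\in T_y^*M$ near $\be_0$ in $T^*M$ there are $a\in\ker\al_0$ and
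$b\in\ker\be$ with $\exp_xa=\exp_yb$, where $a,b\to0$ as
$\be\to\be_0$. Parallel transport of $\al_0$ and $\be$ along these two
geodesics gives a pair $(\al',\be')$ at a common point, close to
$(\al_0,\be_0)$. By Lemma \ref{transport},
$\cS_{\al'}=\cS_{\al_0}$ and $\cS_{\be'}=\cS_\be$. Hence
$$
\dim e_\be(\cA')=\dim e_{\be'}(\cA\cap\cS_{\al'})\leq r-j
$$
for all $\be$ in a neighbourhood of $\be_0$. By Lemma \ref{cont}(1),
$r(\cA')\leq r-j$.
\end{proof}

\begin{proposition}\label{ranks}
Let $\cA\subset\cS$ have rank $r$. Then
$$
\dim\cA\leq\binom{r+1}2,\qquad
\dim\cA/(\cA\cap\cN_0)\leq\Big\lfloor\frac{(r+1)^2}4\Big\rfloor .
$$
If $\cA\not\subset\cN_0$, then $\dim\cA\leq\binom r2+1$.
\end{proposition}
\begin{proof}
The first bound follows by induction from the first part of Lemma
\ref{drop}, and it implies the other two when $r\leq1$. For $r\geq2$
and $\cA\not\subset\cN_0$, apply the second part of the lemma. The
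second bound then follows by induction from
$r+\lfloor(r-1)^2/4\rfloor=\lfloor(r+1)^2/4\rfloor$, and the third
from $r+\binom{r-1}2=\binom r2+1$.
\end{proof}

\subsection{The case of rank $n-1$}
For $r(\cS)=n-1$ the second bound in Proposition \ref{ranks} is not
good enough. However, the Weyl tensor then has a very special form.

\begin{proposition}\label{top}
If $n\geq4$ and $r(\cS)=n-1$, then $\dim\cS/\cN_0\leq1$.
\end{proposition}
\begin{proof}
Assume $\cS\neq\cN_0$. Let $U$ be the set of points $x$ at which some
solution is not elementary, and over which $\dim e_\al(\cS)$ attains
the value $n-1$. This set is open. By Lemma \ref{cont}(1) it is dense
in the set of points at which some solution is not elementary. Fix
$x\in U$ and put $V=T_xM$. By Lemma \ref{good}, $\cS\al$ is a
hyperplane for generic $\al\in V^*$.

\emph{Step 1: the form of $W$.} Consider
$$
\Theta(\al)=\al\wedge(\al\circ W)\in\Lambda^3V^*\otimes V^*,
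$$
which is quadratic in $\al$. For $\al\neq0$, its image in $V^*$ is
spanned by the covectors $\al\circ W(u,v)$ with $u,v\in\ker\al$. By
Lemmas \ref{Glem} and \ref{good}, for generic $\al$ this image is the
line annihilating $\cS\al$. By unique factorisation,
$\Theta(\al)=\theta(\al)\otimes G(\al)$ for homogeneous polynomial
maps $\theta$ and $G$, where the components of $G$ have no common
factor. Note that $\al\wedge\theta(\al)=0$.

The three-form $\theta$ is not constant, because $n\geq4$. Nor is $G$
constant. Otherwise all solutions would take values in $\ker G$, while
$W(\cdot,\cdot)z=0$ for $z\in\ker G$ by Lemma \ref{span}; so all
solutions would be elementary at $x$. Hence both factors are linear.
Thus $G(\al)=\al\circ h$ for an endomorphism $h$ of rank at least two.
Since $3<n$, exactness of the Koszul complex gives
$\theta(\al)=\al\wedge\omega$ for a two-form $\omega\neq0$. Applying
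Lemma \ref{span} to $W(\cdot,\cdot)z-\omega(\cdot,\cdot)hz$, we get
\begin{equation}\label{Wform}
\begin{gathered}
W(u,v)z=\omega(u,v)hz+B(u,z)v-B(v,z)u,\\
(n-1)B(u,z)=-\omega(u,hz).
\end{gathered}
\end{equation}

\emph{Step 2: $h$ has rank two.} Since $G(\al)$ annihilates $\cS\al$,
the tensor $h\si$ is skew for all $\si\in\cS$. If $k$ is any
endomorphism with this property, then $\al\circ k$ is proportional to
$\al\circ h$ for generic $\al$. As $h$ has rank at least two, this
gives $k\in\R h$. Now $h\si=-\si h^*$ implies
$h^3\si=-\si(h^*)^3$, so $h^3\in\R h$.

Put $c=-\tr h$. From $\tr W(u,v)=0$ and \eqref{Wform} we get
$B(u,v)-B(v,u)=c\,\omega(u,v)$. The Bianchi identity then becomes
$$
\omega\wedge(\al\circ(h-c\Id))=0\qquad\text{for all }\al .
$$
The covectors $\eta$ with $\omega\wedge\eta=0$ form a space of
dimension at most two. So $c$ is an eigenvalue of $h$, with eigenspace
of dimension $a\geq n-2$. Suppose $c\neq0$. Then $h^3=c^2h$, so $h$ is
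diagonalisable with eigenvalues among $0,\pm c$. Since $\tr h=-c$, the
eigenvalue $-c$ has multiplicity $a+1$. Thus $n\geq2a+1\geq2n-3$,
contrary to $n\geq4$. Hence $c=0$ and $h$ has rank two.

It follows that
\begin{equation}\label{phi}
h\si=\varphi_x(\si)\,\pi,
\end{equation}
where $\pi$ spans $\Lambda^2(\im h)$ and $\varphi_x\in\cS^*$. By
\eqref{Wform}, the elements of $\cS'_x:=\ker\varphi_x$ are elementary
at $x$, so $\cS_x'$ is a hyperplane in $\cS$. For generic $\be$ the
space $\cS'_x\be$ lies in $\ker h$ and has dimension at least $n-2$.
Therefore
\begin{equation}\label{fill}
\cS'_x\be=\ker h .
\end{equation}

\emph{Step 3: $\cS'_x$ is locally constant on $U$.} The line $\R h$ is
the solution space of the linear conditions ``$k\si$ is skew for all
$\si\in\cS$'', which depend smoothly on $x$. So $h$, $\pi$ and
$\varphi$ can locally be chosen smooth. Take $\si\in\cS'_x$, a generic
$\be\in V^*$, and $v\in V$ with $\be(v)=\be(hv)=0$. Differentiate
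\eqref{phi} in the direction $v$ and contract the first index with
$\be$. With $\eta=\be\circ\nabla_vh$ and $\kappa=(d\varphi)(\si)\in V^*$
this gives
$$
\si\eta-\be(h\mu)\,v=\kappa(v)\,\pi(\be,\cdot).
$$
Applying $\be$ again yields $\eta(\si\be)=0$. This holds for all
$\si\in\cS'_x$, so $\eta$ annihilates $\ker h$ by \eqref{fill}. Hence
$\si\eta=0$, and $\kappa(v)\pi(\be,\cdot)\in\R v$.

Now $\pi(\be,\cdot)\neq0$, and the admissible $v$ form a space of
dimension $n-2\geq2$. So $\kappa$ vanishes on that space; that is,
$\kappa$ is a combination of $\be$ and $\be\circ h$, for every generic
$\be$. Restricting to $\ker h$, which has dimension at least two,
shows that $\kappa|_{\ker h}=0$. Then $\kappa\in\R\,\be\circ h$ for
all generic $\be$, and so $\kappa=0$ as $h$ has rank two. Thus every
derivative of $\varphi$ is a multiple of $\varphi$, as required.

\emph{Step 4: conclusion.} Fix $x_0\in U$ and put $\cS'=\cS'_{x_0}$.
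Near $x_0$, let $\zeta$ be a one-form annihilating $\ker h$. For
$\si\in\cS'$ we have $\si\zeta=0$ by Step 3, and differentiating
$\si(\zeta,\zeta)=0$ gives $\zeta(\mu)=0$. So $\dim K_x(\cS')\geq2$
near $x_0$, and hence everywhere by Lemma \ref{cont}(2).

At any $y\in U$, the images of the elements of $\cS'$ therefore span a
space $E$ of dimension at most $n-2$. As $\cS'$ is a hyperplane in
$\cS$, we have $\dim\cS'\be\geq n-2$ for generic $\be\in T_y^*M$, so
$\cS'\be=E$. But $\be\circ h$ annihilates $\cS\be$, and so $hE=0$.
Thus the elements of $\cS'$ are elementary at $y$. By density of $U$,
$\cS'\subset\cN_0$.
\end{proof}

\subsection{The sharp bounds}

\begin{theorem}\label{count}
Let $(M,p)$ be a connected projective manifold of dimension $n\geq3$.
\begin{enumerate}
\item If $\dim\cS>\binom{n-1}2+1$, then every solution of \eqref{metr}
  is normal, and indeed elementary.
\item In all cases,
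$$
\dim\cS/\cN\leq\dim\cS/\cN_0\leq
\max\Big\{2,\Big\lfloor\frac{(n-1)^2}4\Big\rfloor\Big\}.
$$
\end{enumerate}
For each $n\geq3$ there is a structure with $\dim\cS=\binom{n-1}2+1$
and $\cS\neq\cN$, and there is one with equality throughout in
\textup{(2)}.
\end{theorem}
\begin{proof}
We may assume $\cS\neq\cN_0$. Then $r(\cS)\leq n-1$ by Lemma
\ref{good}, and (1) follows from the last bound in Proposition
\ref{ranks}. The second bound there gives (2) if $n=3$ or if
$r(\cS)\leq n-2$. The remaining case is Proposition \ref{top}.
Sharpness is shown by the three examples below.
\end{proof}

\begin{example}
On the Riemannian product $S^2\times\R^{n-2}$, the constant symmetric
tensors on $\R^{n-2}$ and the inverse metric of $S^2$ span a space of
parallel solutions of dimension $\binom{n-1}2+1$. The last of these
violates \eqref{einstein}, so it is not normal.
\end{example}

\begin{example}\label{quad}
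Put $a=\lfloor(n-1)/2\rfloor$ and $b=n-1-a$. On $\R^n$, with
coordinates $x^1,\dots,x^a,y^1,\dots,y^b,t$, let
$f=\frac12\sum(x^i)^2$ and define
\begin{gather*}
\nabla\partial_{x^i}=f\,dt\otimes\partial_{x^i},\qquad
\nabla\partial_{y^j}=-f\,dt\otimes\partial_{y^j},\\
\nabla\partial_t=f\Big(\sum dx^i\otimes\partial_{x^i}
-\sum dy^j\otimes\partial_{y^j}+(b-a)\,dt\otimes\partial_t\Big).
\end{gather*}
This connection is torsion-free and preserves the coordinate volume
form. Its curvature acts on $\partial_{x^i}$ by $df\wedge dt$ and on
$\partial_{y^j}$ by $-df\wedge dt$. Hence
$\Ric(\cdot,\partial_{x^i})=x^i\,dt$ and
$\Ric(\cdot,\partial_{y^j})=0$. For constants $c^{ij}$, the tensor
$$
\si=\sum c^{ij}(\partial_{x^i}\otimes\partial_{y^j}
+\partial_{y^j}\otimes\partial_{x^i})
$$
is parallel and degenerate, with flat leaves. Its contraction with the
Ricci tensor is $\sum c^{ij}x^i\,dt\otimes\partial_{y^j}$. By Theorem
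\ref{mt} it is normal only if all $c^{ij}$ vanish. So
$\dim\cS/\cN\geq ab=\lfloor(n-1)^2/4\rfloor$, which attains the bound
for $n\geq4$.
\end{example}

\begin{example}\label{LC}
Near $0\in\R^3$ put $\lambda_1=1+x_1^2$, $\lambda_2=2+x_2^3$ and
$\lambda_3=3+x_3^3$, and let
$$
g=\sum_i\prod_{j\neq i}|\lambda_i-\lambda_j|\,dx_i^2 .
$$
By Levi-Civita's theorem \cite{LC}, the endomorphisms $\Id$ and
$\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$, with an index
raised, solve \eqref{metr}. At $0$ the sectional curvature vanishes on
the $(x_2,x_3)$-plane but not on the $(x_1,x_2)$-plane, so $p$ is not
flat. Every non-zero combination of the two solutions is
non-degenerate on a dense set. If one were normal, it would give a
three-dimensional Einstein metric there, and $p$ would be flat. So
$\dim\cS/\cN\geq2$.
\end{example}

\begin{corollary}\label{gap}
Let $(M,p)$ be connected, of dimension $n\geq3$, and not flat. Then
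$$
\dim\cS\leq\binom n2 .
$$
If $M$ is simply connected and $\dim\cS>\binom{n-1}2+1$, then $\cT$ has
exactly $n-1$ independent parallel sections, $\dim\cS=\binom n2$, and
all solutions are normal and degenerate.
\end{corollary}
\begin{proof}
Passing to the universal cover, it suffices to prove the second claim.
By Theorem \ref{count} and Proposition \ref{elem},
$\cS\cong S^2\cP$ with $\dim\cP\leq n-1$. The lower bound on $\dim\cS$
forces $\dim\cP=n-1$, and then every solution has rank at most $n-1$.
\end{proof}

\section{The projective class of a metric}

If $p$ contains a Levi-Civita connection, the codimension of $\cN$
grows only linearly with $n$. We use the following theorem of Kiosak
and Matveev \cite{KM}; see also \cite[Section 2]{MR}. Let $(M,g)$ be
connected, with $n\geq3$ and $\dim\cS\geq3$. Then there is a constant
$\kappa$ such that, for the Levi-Civita connection, each $\si\in\cS$
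satisfies
\begin{equation}\label{KMeq}
\nabla_a\mu^b=\kappa\,g_{ac}\si^{bc}+f\delta_a^b
\end{equation}
with some function $f$ depending on $\si$.

\begin{theorem}\label{metric}
Let $p$ be the projective class of a pseudo-Riemannian metric $g$, of
any signature, on a connected manifold of dimension $n\geq3$. Then
$$
\dim\cS/\cN\leq\max\{2,\lfloor n/2\rfloor\},
$$
and for each $n$ this bound is attained.
\end{theorem}
\begin{proof}
We may assume $\dim\cS\geq3$. Use $g$ to identify solutions with
self-adjoint endomorphisms $A$, so that $\Id\in\cS$, and put
$$
R'(u,v)z=R(u,v)z-\kappa\big(g(v,z)u-g(u,z)v\big).
$$
This has the symmetries of a Riemann tensor. By \eqref{metr} and
\eqref{KMeq}, every $A\in\cS$ commutes with every $R'(u,v)$. By
\eqref{dL} and \eqref{KMeq}, $\Phi$ is a constant multiple of the
trace-free part of $\Ric'\circ A$. So $A$ is normal if
$\Ric'\circ A=0$.

\emph{Step 1: algebra at a point.} This step follows Boubel
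\cite{Boubel}. The pair symmetry of $R'$ gives $R'(Au,v)=R'(u,Av)$.
Hence $\Delta(u,v)=R'(Au,v)-AR'(u,v)$ is skew in $u,v$. Subtracting
$A$ times the Bianchi identity for $(u,v,z)$ from that for $(Au,v,z)$
shows that $\Delta(u,v)z$ is symmetric in $v,z$. So $\Delta=0$, that
is,
\begin{equation}\label{bou}
R'(Au,v)=R'(u,Av)=AR'(u,v).
\end{equation}
Let $I_x\subset T_xM$ be the span of the images of the $R'(u,v)$; it
is invariant under $\cS$. Expanding $R'(Au,A'v)$ in two ways shows
that the elements of $\cS$ commute on $I_x$. Their simultaneous
eigenvalues on $I_x\otimes\C$ are linear forms $\lambda$ on
$\cS_\C=\cS\otimes\C$ with $\lambda(\Id)=1$. We call these the
\emph{weights} at $x$.

Suppose all weights at $x$ vanish on $A$, so that $A$ is nilpotent on
$I_x$. By \eqref{bou}, $J=R'(\cdot,v)z$ commutes with $A$, and its
image lies in $I_x$. So $AJ$ is nilpotent, and
$\Ric'(v,Az)=\tr(AJ)=0$ at $x$.

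Next, for a weight $\lambda$ and $A\in\cS_\C$, we claim that
$A-\lambda(A)\Id$ has corank at least two at $x$. The corresponding
generalised eigenspace in $T_xM\otimes\C$ is non-degenerate, and some
$R'(u,v)$ is non-zero on it. If the corank were one, the restriction
of this $R'(u,v)$ would be a polynomial in $A$. It would then be both
self-adjoint and skew, hence zero.

\emph{Step 2: the weights are constant.} Let $\adj$ denote the
adjugate, which vanishes exactly in corank at least two. For
$A\in\cS_\C$, the function $g(\adj(A)\dot\gamma,\dot\gamma)$ is
constant along geodesics \cite{MT}. Indeed, it is the determinant of
the restriction of $\si$ to the annihilator of $\dot\gamma$, and that
restriction is parallel by \eqref{metr}. By $(*)$, if $\adj A$
vanishes on a non-empty open set, then it vanishes on $M$.

On a dense open set $U$, both $\dim I_x$ and the number of distinct
weights are locally constant. There the weights $\lambda_x$ are
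locally continuous in $x$. Along a non-null geodesic, the polynomial
$c\mapsto g(\adj(A-c\Id)\dot\gamma,\dot\gamma)$ is fixed and non-zero.
By Step 1, $\lambda_{\gamma(t)}(A)$ is one of its roots, and so is
locally constant in $t$. Hence the weights are locally constant on
$U$. Each of them therefore belongs to
$$
\Lambda=\{\lambda\in\cS_\C^*:\ \lambda(\Id)=1,\ \adj A=0
\text{ on $M$ for all }A\in\ker\lambda\}.
$$

\emph{Step 3: counting.} At a fixed point, $A\mapsto\det A$ is a
non-zero polynomial of degree $n$ on $\cS_\C$. For $\lambda\in\Lambda$
it vanishes, together with its differential, on $\ker\lambda$. So it
is divisible by $\lambda^2$, and $\Lambda$ has at most $n/2$ elements.
As $\Lambda$ is stable under conjugation, the common kernel of its
elements in $\cS$ has codimension at most $n/2$. For $A$ in this
kernel, $\Ric'\circ A=0$ on $U$ by Step 1, so $A$ is normal.

For $n=3$ the bound is attained by Example \ref{LC}. For $n\geq4$ take
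a product of $\lfloor n/2\rfloor$ surfaces $(M_i,g_i)$ of non-constant
curvature $K_i$, and a line if $n$ is odd. For the parallel solution
$\sum c_ig_i^{-1}$, condition \eqref{einstein} makes each $c_iK_i$
constant. So it is normal only if all $c_i$ vanish.
\end{proof}

\section{Relations to earlier results}\label{rel}

\subsection{Degenerate solutions and holonomy}
The proof of Theorem \ref{mt} runs as in \cite{CGM} once Lemma
\ref{adapted} is available. That the image of a degenerate solution is
integrable and totally geodesic is due to Contatto
\cite[Theorem 4.7]{Contatto}. Armstrong \cite{Armstrong} showed that a
parallel subbundle of $\cT$ gives a foliation with Ricci-flat leaves;
applied to the image of $L(\si)$, this is the necessary condition in
Remark \ref{leaves}. Flood and Gover \cite{FG} describe the degeneracy
locus of a possibly non-normal solution when $L(\si)$ has constant
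rank $n$ or $n+1$.

\subsection{Contatto's conjecture}
The conjecture of \cite{Contatto} is that, locally, a projective
structure with only degenerate solutions has
$\dim\cS\leq\binom n2$. It was known for $n=2$
\cite[Lemma 4.3]{BDE}, for $n=3$ \cite{Eastwood}, and in all
dimensions when the solutions have a common kernel \cite{Contatto}.
Flat structures are locally metrisable, so Corollary \ref{gap} proves
it in the remaining cases. The bound is attained by the Newtonian
structures of \cite{Contatto,DE}. An example is the connection on
$\R^n$ whose only non-zero Christoffel symbol is
$\Gamma^2_{nn}=x^1$: it is Ricci-flat but not flat, and
$\partial_1,\dots,\partial_{n-1}$ are parallel. Corollary \ref{gap}
shows in addition that, on simply connected manifolds, $\dim\cS$ takes
no value strictly between $\binom{n-1}2+1$ and $\binom n2$.

\subsection{The degree of mobility}
For the projective class of a metric, $\dim\cS$ is called the degree
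of mobility. Its submaximal value is known to be $\binom{n-1}2+1$, a
result of Mike\v s; see \cite{Mikes} and \cite[Section 1]{KrM}. This
is recovered from Corollary \ref{gap}, since above that value a
non-flat structure has no non-degenerate solution. In Riemannian and
Lorentzian signature all possible values are listed in \cite{FM}, and
for Einstein metrics in \cite{MR}. Those results start from a
non-degenerate solution, whereas Theorem \ref{count} does not. Example
\ref{quad} and Theorem \ref{metric} show that this changes the order
of growth of $\dim\cS/\cN$. The restriction to $n\geq3$ is needed:
there are non-flat surfaces with $\dim\cS=4$, see \cite{BDE}.

\begin{remark}
A metric which is projectively, but not affinely, equivalent to an
Einstein metric is again Einstein; see \cite{MR} and the references
there. The proviso about affine equivalence is needed in
\cite[Remark 4.2]{CGM}, where it is inferred that one normal solution
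forces all solutions to be normal. On the product of two unit spheres
$S^2\times S^2$, the parallel solution $c_1g_1^{-1}+c_2g_2^{-1}$
satisfies \eqref{einstein} only for $c_1=c_2$. So $\cN$ can be a
proper subspace of $\cS$ even when it contains a non-degenerate
solution.
\end{remark}

\end{document}
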